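\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cV{{\mathcal V}}
\def\ve{\varepsilon}
\def\Lt{\otimes^{L}}
\def\udim{\operatorname{\underline{dim}}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\GKdim{\operatorname{GKdim}}
\def\pdim{\operatorname{pdim}}
\def\lann{\operatorname{l.ann}}
\def\rann{\operatorname{r.ann}}

\begin{document}

\title[Noetherian 3-Calabi-Yau algebras]{Noetherian 3-Calabi-Yau algebras on an arbitrary quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

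\keywords{Calabi-Yau algebras, quivers, GK-dimension, noetherian rings, fat points.}
\subjclass{16E65, 16P40, 16P90, 16S38, 16W50}

\begin{abstract}
Let $A$ be a graded twisted Calabi-Yau algebra of dimension 3 on a connected quiver, with arrows of any positive degrees. We prove that $A$ is noetherian if and only if it is semiprime Goldie of finite GK-dimension. In that case $A$ is prime, its GK-dimension is exactly 3, it is graded Auslander regular and Cohen-Macaulay, and, over an algebraically closed field, it has a fat point module. For one vertex these properties were obtained by Artin, Tate, Van den Bergh, and Stephenson from a classification. Our proofs use no classification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Mori and Smith \cite{MS} determined the cubic potentials in three variables whose Jacobian algebras are 3-Calabi-Yau. All those algebras are noetherian domains of GK-dimension 3 and have point modules. These properties come from the classification of Artin, Tate, and Van den Bergh \cite{ATV1,ATV2}. The natural setting for potentials, however, is an arbitrary quiver \cite{B}, and there no classification is available. This paper establishes the basic structure of the noetherian algebras in that setting.

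\subsection{}
Throughout, $k$ is a field and $A=A_0\oplus A_1\oplus\cdots$ is a graded $k$-algebra such that $\dim_kA_n<\infty$ for all $n$ and $A_0=ke_1\times\cdots\times ke_s$. We assume $A$ is not a product of two non-zero algebras. Thus $A$ is a quotient of the path algebra of a connected quiver whose arrows have positive degrees. The words ``noetherian'' and ``Goldie'' refer to both sides.

\subsection{Calabi-Yau algebras}
We also assume throughout that $A$ is {\sf twisted Calabi-Yau of dimension 3}. This means that $A$ has a finite resolution by finitely generated projective graded bimodules, that $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne3$, and that
$$
\Omega\;:=\;\Ext^3_{A^e}(A,A^e)\;\cong\;{}_\nu A_1(\ell)
$$
as graded bimodules, for some integer $\ell$ and graded automorphism $\nu$. The main examples are the 3-Calabi-Yau Jacobian algebras of quivers with homogeneous potentials.

\subsection{Earlier work}
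When $s=1$ and $\GKdim A<\infty$, $A$ is a noetherian domain of GK-dimension 3 \cite{ATV1,ATV2,St}. For arbitrary $s$, Reyes and Rogalski proved that in dimension 2 the noetherian property is equivalent to finite GK-dimension \cite[Thm.~6.6]{RR1}. In dimension 3 they proved that $3\le\GKdim A<\infty$ forces $\GKdim A=3$ when the arrows have degree one and the incidence matrix is normal \cite[Thm.~1.3]{RR2}.

The classification of small quivers in \cite{GR} takes $\GKdim A=3$ as a hypothesis. The symmetry of the Hilbert series imposes parity conditions \cite{K} but does not imply that hypothesis. For example, a 3-Calabi-Yau algebra with a cubic potential and incidence matrix
$$
\begin{pmatrix}2&3&0\\1&0&2\\4&0&0\end{pmatrix}
$$
would have GK-dimension 5; see \cite[Lem.~6.10]{GR} and \cite[\S4.2]{K}.

\subsection{The main results}

\begin{thm}\label{thm.main}
The following are equivalent:
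\begin{enumerate}
\item $A$ is noetherian;
\item $A$ is semiprime Goldie and $\GKdim A<\infty$;
\item $A$ is prime Goldie and $\GKdim A=3$.
\end{enumerate}
\end{thm}

We write $j(M)$ for the least $i$ such that $\Ext^i_A(M,A)\ne0$.

\begin{thm}\label{thm.CM}
Suppose $A$ is noetherian. If $M\neq0$ is a finitely generated graded module, then
$$
j(M)+\GKdim M=3\qquad\hbox{and}\qquad \GKdim\Ext^i_A(M,A)\le 3-i\quad(0\le i\le3).
$$
Hence $A$ is graded Auslander regular and graded Cohen-Macaulay.
\end{thm}

A {\sf fat point module} is a finitely generated graded module of GK-dimension 1 whose proper graded quotients are finite dimensional.

\begin{thm}\label{thm.points}
If $A$ is noetherian and $k$ is algebraically closed, then $A$ has a fat point module.
\end{thm}

We do not know whether $\GKdim A<\infty$ alone implies that $A$ is noetherian. Theorem \ref{thm.main} reduces that question to the existence of a semisimple ring of fractions.

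\subsection{The method of proof}
The main step is to rule out $\GKdim A>3$. We truncate projective resolutions by Harder-Narasimhan filtrations and obtain two linear forms, $\Theta$ and $E$, on dimension vectors. On the dimension vectors of the shifts of $A$, $\Theta$ grows linearly and $E$ grows quadratically. The Calabi-Yau symmetry expresses these vectors in terms of a {\it finite} set of vectors attached to the generic point of $A$. If $\GKdim A>3$, that finiteness bounds $E$ by a multiple of $|\Theta|$, a contradiction.

For Theorem \ref{thm.points}, we show that if there were no fat points, then a certain Chern number would be a polynomial in $n$ that vanishes for all $n>0$ but not for $n=0$.

Several ingredients have precedents. Positivity of truncated Euler characteristics appears in \cite{EiS}. The interplay of duality and Hilbert series in \S\ref{sect.noeth} is modelled on \cite{ATV2}. The description of an isomorphism locus as a degeneracy locus, used in \S\ref{sect.points}, is familiar from moduli of sheaves on surfaces \cite{ElS}.

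\subsection{A consequence}
We call $A$ a {\sf piecewise domain} if $ab\ne0$ for all non-zero $a\in e_hAe_i$ and $b\in e_iAe_j$.

\begin{cor}\label{cor.pwd}
If $A$ is a piecewise domain of finite GK-dimension, or a prime ring satisfying a polynomial identity, then $A$ is noetherian and $\GKdim A=3$.
\end{cor}

\section{Preliminaries}

\subsection{Notation}
Modules and ideals are graded. Modules are right modules unless we say otherwise, and every result has a left-handed version. The spaces $\Hom$, $\Ext$, and $\Tor$ are graded, and $M(n)_i=M_{n+i}$. We write
\begin{align*}
S&:=A/A_{\ge1}, & \Gamma M&:=\hbox{the sum of the finite dimensional submodules of }M,\\
M^*&:=\hbox{the graded $k$-dual}, & M^\vee&:=\RHom_A(M,A).
\end{align*}
For $x=(j,n)\in\{1,\ldots,s\}\times\ZZ$ we put $\deg x=n$, $M_x=M_ne_j$, $P_x=e_jA(-n)$, and $S_x=e_jS(-n)$. The {\sf dimension vector} $\udim M$ is the function $x\mapsto\dim_kM_x$.

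A module is {\sf perfect} if it has a finite resolution by finitely generated projectives. We call $A$ {\sf coherent} if all finitely presented left and right modules are perfect. The perfect modules then form an abelian category that is closed under finitely generated submodules.

\subsection{Duality}
For every complex of bimodules $Z$, Van den Bergh's duality \cite{VdB} gives
\begin{equation}\label{eq.vdb}
\RHom_{A^e}(A,Z)\;\cong\;\Omega\Lt_{A^e}Z\,[-3].
\end{equation}

\begin{lem}\label{lem.dual}
Let $M$ be a module, and let $D$ be the bimodule $\Omega\otimes_AA^*$.
\begin{enumerate}
\item If $\dim_kX<\infty$, then $\Ext^i_A(X,M)\cong\Tor_{3-i}^A(M,\Omega\otimes_AX^*)$.
\item $S$ is perfect, $A$ has graded global dimension 3, $\ell>0$, and $\Tor^A_*(S,S)$ lies in degrees $\le\ell$.
\item Suppose $M$ is bounded below. Then $\pdim M\le2$ if and only if $\Gamma M=0$, and $\pdim M\le1$ if and only if, in addition, $\Ext^1_A(S,M)=0$.
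\item $\Gamma M\cong\Tor_3^A(M,D)$, $\;\Tor^A_i(M,D)^*\cong\Ext^i_A(M,A)(-\ell)$, and $D\Lt_AS\cong S[3]$.
\item If $M$ is perfect, then $\Gamma M$ and $\Ext^3_A(M,A)$ are finite dimensional.
\end{enumerate}
\end{lem}
\begin{pf}
(1) Take $Z=\Hom_k(X,M)$ in (\ref{eq.vdb}).

(2), (3) Tensoring the bimodule resolution of $A$ with $S$ shows that $S$ is perfect. The rest is (1) with $X=S$, since $\Tor^A_*(M,S)$ computes the minimal resolution of $M$.

(4) The first isomorphism is the direct limit of (1) for $X=A/A_{\ge n}$. The second holds because $D^*\cong A(-\ell)$ as a right module. The third follows from $(A^*\Lt_AS)^*\cong\RHom_{A^\circ}(S,A)$ and the left-handed version of (1).

(5) By (4) these spaces are dual up to a shift. Both are locally finite and bounded below.
\end{pf}

\begin{lem}\label{lem.ann}
Let $J$ be an ideal such that $A/J$ is perfect on both sides. Then $\nu^{-1}(J)$ annihilates the left modules $\Ext^i_A(A/J,A)$, and $\lann J=\rann\nu^{-1}(J)$.
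\end{lem}
\begin{pf}
Let $B=A/J$. By adjunction and (\ref{eq.vdb}),
$$
\RHom_{A^e}(B,A^e)\;\cong\;\RHom_{A^e}(A,A\otimes_kB^\vee)\;\cong\;B^\vee\otimes_A\Omega\,[-3].
$$
Comparing this with its left-handed version gives bimodule isomorphisms
$$
\Ext^i_A(B,A)\otimes_A\Omega\;\cong\;\Omega\otimes_A\Ext^i_{A^\circ}(B,A).
$$
Since $J$ kills $\Ext^i_{A^\circ}(B,A)$ on the left, $\nu^{-1}(J)$ kills $\Ext^i_A(B,A)$ on the left. For $i=0$ this says $\lann J\subseteq\rann\nu^{-1}(J)$. Symmetrically, $\rann J\subseteq\lann\nu(J)$. Applying the latter to $\nu^{-1}(J)$ gives equality.
\end{pf}

\subsection{Hilbert series}\label{ssect.hilb}
The matrix of Hilbert series of the spaces $e_iAe_j$ is the inverse of a matrix of polynomials. Either all roots of the determinant of that polynomial matrix are roots of unity and $\GKdim A<\infty$, or $A$ has exponential growth \cite[Thm.~1.1]{RR2}. The latter is impossible if $A$ is noetherian \cite{SZ}.

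For the rest of \S\ref{ssect.hilb} suppose $m:=\GKdim A<\infty$. If $M$ is perfect, then $\dim_kM_ne_j$ is a quasi-polynomial in $n$ for $n\gg0$, and $\GKdim M$ is the order of the pole at $t=1$ of $H_M(t):=\sum(\dim_kM_n)t^n$ \cite[\S2]{RR2}. The Hilbert series of a complex is the alternating sum of those of its terms.

Let $q_j$ be the quasi-polynomial such that $\dim_kA_ne_j=q_j(n)$ for $n\gg0$.

\begin{lem}\label{lem.recip}
If $M$ is perfect, then $H_{M^\vee}(t)=-t^{-\ell}H_M(t^{-1})$. Furthermore,
\begin{equation}\label{eq.recip}
\dim_ke_jA_n=q_j(-n-\ell)\qquad\hbox{for }n\gg0.
\end{equation}
\end{lem}
\begin{pf}
Let $e_j'=\nu^{-1}(e_j)$. The equality $H_{e_j'M^\vee}(t)=-t^{-\ell}H_{Me_j}(t^{-1})$ holds for simple modules by Lemma \ref{lem.dual}(1). Their classes span the Grothendieck group of perfect modules over $\QQ(t)$, so it holds for all perfect $M$. Summing over $j$ gives the first claim. For the second, take $M=A$. Then use $H_{e_j'A}=H_{e_jA}$ and the identity of rational functions $\sum_{n\ge0}q(n)t^n=-\sum_{n<0}q(n)t^n$, valid for every quasi-polynomial $q$.
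\end{pf}

We define the {\sf rank} $r(M)$, the {\sf degree} $d(M)$, and $\ve(M)$ by the expansion
$$
z^me^{-\ell z/2}H_M(e^{-z})\;=\;r(M)+d(M)z+\ve(M)z^2+\cdots .
$$
The same formula defines $r$, $d$, and $\ve$ on real linear combinations of such Hilbert series. They have the following properties.
\begin{itemize}
\item They are additive. Replacing $M$ by $M(n)$ changes $(r,d,\ve)$ to $(r,\;d+nr,\;\ve+nd+\frac12n^2r)$. Hence their values on perfect modules lie in $\frac1{N_0}\ZZ$ for a fixed integer $N_0>0$.
\item The first non-zero term of $r(M),d(M),\ve(M)$, if there is one, is positive, because $H_M(t)\ge0$ for $0<t<1$.
\item Lemma \ref{lem.recip} with $M=A$ shows that $m$ is odd and $d(A)=0$. It then gives
\begin{equation}\label{eq.signs}
r(M^\vee)=r(M),\qquad d(M^\vee)=-d(M),\qquad\ve(M^\vee)=\ve(M).
\end{equation}
\end{itemize}

\section{When is $A$ prime?}

No hypothesis on growth is made in this section.

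\subsection{Coherence}
Let $0\to K\to F_1\to F_0\to M\to0$ be exact, with $F_0$ and $F_1$ finitely generated projective. Then $\pdim K\le1$. By Lemma \ref{lem.dual}(4), the homology of $K\Lt_AD$ is $K\otimes_AD$ in degree 0 and $\Gamma M$ in degree 1. Applying $-\Lt_AS$ gives exact sequences
\begin{equation}\label{eq.les}
\Tor_{i+2}(K\otimes_AD,S)\to\Tor_i(\Gamma M,S)\to\Tor_{i-2}(K,S)\to\Tor_{i+1}(K\otimes_AD,S).
\end{equation}

\begin{prop}\label{prop.coh}
If $A$ is semiprime Goldie, it is coherent.
\end{prop}
\begin{pf}
There is a finitely generated $K'\subseteq K$ such that $K/K'$ is Goldie torsion. Then $\Hom_A(K,A)$ embeds in $\Hom_A(K',A)$, so it is bounded below. By Lemma \ref{lem.dual}(4), $K\otimes_AD$ is bounded above. Hence so are the outer terms of (\ref{eq.les}).

Taking $i=0$ shows that $\Gamma M$ is finitely generated, and therefore finite dimensional. Taking $i=2,3$ now shows that $\Tor_0(K,S)$ and $\Tor_1(K,S)$ are finite dimensional. Thus $M$ is perfect.
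\end{pf}

\subsection{Annihilators split off}

\begin{lem}\label{lem.split}
Suppose $A$ is coherent. Let $J=\nu(J)$ be an ideal that is finitely generated on each side. Then $\lann J$ is $0$ or $A$.
\end{lem}
\begin{pf}
Let $N=\lann J$, which equals $\rann J$ by Lemma \ref{lem.ann}. On each side, $N$ is the kernel of a map between finitely generated projectives. So it is perfect, $\pdim N\le1$, and $X:=\Ext^1_A(N,A)$ is finite dimensional by Lemma \ref{lem.dual}(5).

Since $\RHom_A(N,N)=N\Lt_AN^\vee$ and $X$ is finite dimensional, the map
$$
N\otimes_A\Hom_A(N,A)\to\Hom_A(N,N)
$$
has finite dimensional cokernel. Every homomorphism $N\to A$ has image in $\lann J=N$. Hence every endomorphism of $N$ of large degree has image in $N^2$. In particular $A_nN\subseteq N^2$ for $n\gg0$, so $N/N^2$ is finite dimensional.

Let $B=A/N$ and $L=\Ext^i_A(B,A)$. The left module $L$ is perfect, and $NL=0$ by Lemma \ref{lem.ann} because $\nu(N)=N$. Therefore
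$$
N\otimes_AL=(N/N^2)\otimes_AL\qquad\hbox{and}\qquad\Tor_1^A(N,L)=\Hom_{A^\circ}(X,\Gamma L)
$$
are finite dimensional. It follows that $\RHom_A(B,N)=N\Lt_AB^\vee$ has finite dimensional cohomology.

Let $I=\lann N=\rann N$. Then $I\cap N=\Hom_A(B,N)$ is finite dimensional, so it is zero by Lemma \ref{lem.dual}(3). The cokernel of $\Hom_A(B,A)\to\Hom_A(B,B)$ is $A/(I\oplus N)$, so this is finite dimensional too. It has projective dimension $\le2$ because $\pdim(I\oplus N)\le1$. It is therefore zero, and $A=I\times N$. Since $A$ is indecomposable, the result follows.
\end{pf}

\begin{prop}\label{prop.prime}
If $A$ is noetherian, or semiprime Goldie, then it is prime.
\end{prop}
\begin{pf}
If $A$ is noetherian, its nilradical is $\nu$-stable and has non-zero left annihilator, so it is zero by Lemma \ref{lem.split}. We may therefore assume that $A$ is semiprime Goldie, and hence coherent.

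Left and right annihilators of ideals now agree. A minimal prime $\mathfrak p$ has non-zero annihilator and is its own double annihilator. By the Goldie condition it is, on each side, the annihilator of a finite set. Hence it is finitely generated on each side. By Lemma \ref{lem.ann}, $\mathfrak p$ and $\nu^{-1}(\mathfrak p)$ have the same annihilator, so they are equal. Lemma \ref{lem.split} now gives $\mathfrak p=0$.
\end{pf}

\section{Truncating resolutions by slope}\label{sect.slope}

In \S\S\ref{sect.slope}--\ref{ssect.ACC} we assume $A$ is prime Goldie and $m=\GKdim A<\infty$. In particular, $A$ is coherent.

\subsection{Rank and degree}
By \cite{GS}, inverting the homogeneous regular elements gives a two-sided ring of fractions $Q$ that is graded simple and graded artinian. Since $A$ is infinite dimensional, $A\ne Q$. We can therefore fix a regular element $f$ of positive degree.

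A finitely generated torsion-free module embeds in a finitely generated free module. It is therefore perfect, of projective dimension $\le2$. A submodule is {\sf closed} if the quotient is torsion-free. Closed submodules of perfect modules are perfect.

\begin{lem}\label{lem.rank}
Let $M$ be perfect and $P$ finitely generated projective.
\begin{enumerate}
\item $r(M)=0$ if and only if $M$ is torsion. The graded length of $M\otimes_AQ$ is at most $N_0\,r(M)$.
\item $d$ is bounded above on the finitely generated submodules of $P$.
\item $m\ge3$. Hence $r$, $d$, and $\ve$ vanish on Laurent polynomials.
\end{enumerate}
\end{lem}
\begin{pf}
(1) A torsion module is a quotient of a finite sum of shifts of modules $A/aA$ with $a$ regular, and these have rank 0. If $M$ is not torsion, some finite sum of shifts of $M$ contains a copy of $A$, so $r(M)>0$. The bound on the length follows by additivity.

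(2) Fix closed submodules $0=P^0\subset\cdots\subset P^n=P$ that give a composition series of $P\otimes_AQ$. A finitely generated submodule of $P$ inherits a filtration. Its $i$th factor is either zero or a submodule of $P^i/P^{i-1}$ with torsion quotient. Torsion modules have $d\ge0$, so the degree of the submodule is at most $\sum_i\max\{0,d(P^i/P^{i-1})\}$.

(3) Recall that $m$ is odd. If $m=1$, then $A/fA$ would be non-zero, finite dimensional, and of projective dimension 1. This contradicts Lemma \ref{lem.dual}(3).
\end{pf}

\subsection{The functor $\tau$}
Fix an irrational number $c$ and put $\theta:=d-c\,r$. The next lemma constructs one step of the Harder-Narasimhan filtration.

\begin{lem}\label{lem.tau}
There are a number $\eta>0$ and, in each finitely generated projective $P$, a closed submodule $\tau P$ such that
\begin{enumerate}
\item every degree-zero map $P\to P'$ sends $\tau P$ into $\tau P'$;
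\item $\tau P_x=P_x$ if $\deg x\ll0$, and $\tau P_x=0$ if $\deg x\gg0$;
\item $\theta(Z)\ge\eta\,r(Z)$ for every perfect quotient $Z$ of $\tau P$;
\item $\theta(Z)\le-\eta\,r(Z)$ for every perfect submodule $Z$ of $P/\tau P$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $c'$ be irrational. On the finitely generated submodules of $P$, the rank takes finitely many values, and the degree is discrete and bounded above. So $d-c'r$ attains a maximum. Passing to the closure does not decrease it, so the maximum is attained at a closed submodule $\tau_{c'}P$.

By maximality, $d-c'r$ is $\ge0$ on perfect quotients of $\tau_{c'}P$ and $\le0$ on perfect submodules of $P/\tau_{c'}P$. The image of a map $\tau_{c'}P\to P'/\tau_{c'}P'$ therefore has $d=c'r$. Hence it has rank zero and, being torsion-free, is zero. Thus $\tau_{c'}$ is a well-defined additive subfunctor of the identity. We put $\tau=\tau_c$.

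By Lemma \ref{lem.rank}(2) and the effect of shifts on $d$, (2) holds uniformly for $|c'-c|<1$. For each of the finitely many remaining $x$, we are maximizing finitely many affine functions of $c'$, one for each rank, and they take distinct values at $c$. So $\tau_{c'}=\tau$ for all irrational $c'$ near $c$. Taking $c'=c\pm\eta$ with $\eta$ small and rational gives (3) and (4).
\end{pf}

\subsection{The linear forms $R$, $\Theta$, and $E$}
Let $F^x$ be the minimal resolution of $S_x$. Choose $w$ such that $\tau F^x=F^x$ if $\deg x<-w$, and $\tau F^x=0$ if $\deg x>w$. Let
$$
W:=\{x\;|\;-w\le\deg x\le w\}.
$$
If $h$ is a real function of $x$ that vanishes for $\deg x\ll0$, we define the finite sum
$$
\Phi(h)\;:=\;\sum_xh(x)\,H_{\tau F^x}(t).
$$

Let $F$ be a finite resolution of a perfect module $M$ by finitely generated projectives. Then
\begin{equation}\label{eq.Phi}
\Phi(\udim M)=H_{\tau F}(t).
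\end{equation}
Indeed, both sides are additive in $M$, they agree on simple modules, and they vanish on $M_{\ge n}$ for $n\gg0$.

The difference $\Phi(h)-\Phi(h|_W)$ is a Laurent polynomial in degrees $<-w$. Therefore
$$
R:=r\circ\Phi,\qquad\Theta:=\theta\circ\Phi,\qquad E:=\ve\circ\Phi
$$
depend only on $h|_W$. We regard them as linear forms on the finite dimensional space $\RR^W$.

\begin{prop}\label{prop.key}
Let $u\in\RR^W$ be the limit of $s_n^{-1}\udim M^n|_W$, where $s_n>0$ and the $M^n$ are perfect modules of projective dimension $\le2$. Then $\Theta(u)\ge0$. If $\Theta(u)=0$, then $E(u)\ge0$.
\end{prop}
\begin{pf}
Let $F=(F_2\to F_1\to F_0)$ be the minimal resolution of $M^n$, and let $Z^n_i$ be the $i$th homology module of $\tau F$. Then $Z_2^n=0$, and $Z_0^n$ is a quotient of $\tau F_0$. The long exact homology sequence identifies $Z_1^n$ with the second homology of $F/\tau F$, which is a submodule of $F_2/\tau F_2$. By (\ref{eq.Phi}) and Lemma \ref{lem.tau},
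$$
\Theta(\udim M^n)\;=\;\theta(Z_0^n)-\theta(Z_1^n)\;\ge\;\eta\,\big(r(Z^n_0)+r(Z^n_1)\big).
$$
Hence $\Theta(u)\ge0$.

Suppose $\Theta(u)=0$. Then $r(Z_i^n)/s_n\to0$ for $i=0,1$, so $R(u)=0$.

Fix $a\ge-w$. By Lemma \ref{lem.tau}(2), the numbers $\dim_k(P_x/\tau P_x)_a$ have an upper bound $C_a$ independent of $x$. The module $Z_1^n$ lies in a direct sum of torsion-free modules $P_x/\tau P_x$. By Lemma \ref{lem.rank}(1), it projects injectively to at most $N_0\,r(Z_1^n)$ of the summands. Thus
$$
s_n^{-1}\dim_k(Z_1^n)_a\;\le\;C_aN_0\,r(Z^n_1)/s_n\;\longrightarrow\;0.
$$
The coefficient of $t^a$ in $\Phi(u)$ is the limit of $s_n^{-1}\big(\dim_k(Z^n_0)_a-\dim_k(Z^n_1)_a\big)$, so it is $\ge0$.

Hence $\Phi(u)$ is, up to a Laurent polynomial, non-negative for $0<t<1$. Since $r$ and $d$ vanish on $\Phi(u)$, it follows that $E(u)\ge0$.
\end{pf}

\section{The GK-dimension of $A$}

\subsection{The generic point}
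Write $1=\pi_1+\cdots+\pi_p$ as a sum of orthogonal primitive idempotents in $Q_0$, and let $\pi$ be one of them. Then $\pi Q\pi$ is a graded division ring. We write $\Delta$ for its degree-zero part. For $x=(j,n)$, let
$$
G_x:=\pi Q_ne_j\qquad\hbox{and}\qquad G'_x:=e_jQ_{-n}\pi.
$$
These are finite dimensional left and right $\Delta$-vector spaces, and multiplication $G_x\times G_x'\to\Delta$ is a perfect pairing. We put $g_\pi(x):=\dim_\Delta G_x$.

A {\sf subrepresentation} is a family of $\Delta$-subspaces $V_x\subseteq G_x$, $x\in W$, that is preserved by all maps $G_x\to G_y$ given by right multiplication by elements of $A$. Let $U_\pi\subseteq\ZZ^W$ be the set of vectors $(\dim_\Delta V_x)_{x\in W}$ arising from subrepresentations. Since $0\le\dim_\Delta V_x\le g_\pi(x)$, the set $U_\pi$ is {\it finite}.

\begin{lem}\label{lem.folner}
There is a number $C\ge0$ such that $E(u)\ge-C\,\Theta(u)$ for all $\pi$ and all $u\in U_\pi$.
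\end{lem}
\begin{pf}
Only finitely many $u$ are involved, so it suffices to show that Proposition \ref{prop.key} applies to each one.

Let $(V_x)$ be a subrepresentation with dimension vector $u$, and let $B_x$ be a $\Delta$-basis for $V_x$. There is a finite dimensional $k$-subspace $\Lambda\subseteq\Delta$ containing $\pi$ such that $(B_xA)_y\subseteq\Lambda B_y$ for all $x,y\in W$.

Let $T\ne0$ be a finite dimensional $k$-subspace of $\Delta$, and let $M\subseteq\pi Q$ be the $A$-submodule generated by the spaces $TB_x$. It is finitely generated and torsion-free, so it is perfect and $\pdim M\le2$. Since $TB_x\subseteq M_x\subseteq T\Lambda B_x$,
$$
(\dim_kT)\,u(x)\;\le\;\dim_kM_x\;\le\;(\dim_kT\Lambda)\,u(x)\qquad(x\in W).
$$
It remains to find $T$ with $\dim_kT\Lambda/\dim_kT$ arbitrarily close to 1.

Let $A'=A\cap\pi Q\pi$. Choose a homogeneous regular $a$ such that $\Lambda a\subseteq A$. Since $A$ is prime, there is a homogeneous $b\in A\cap Q\pi$ such that $z:=\pi ab\ne0$. Then $\Lambda z\subseteq A'$. Let $\kappa=\deg z$ and $T_n=z^{-n}A'_{n\kappa}\subseteq\Delta$. We have
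$$
\dim_kT_n=\dim_kA'_{n\kappa}>0\qquad\hbox{and}\qquad\dim_kT_n\Lambda=\dim_kT_n\Lambda z\le\dim_kA'_{(n+1)\kappa}
$$
for $n\ge1$. As $A$ has polynomial growth, $\liminf_n\,\dim_kT_n\Lambda/\dim_kT_n=1$.
\end{pf}

\begin{lem}\label{lem.g}
If $m>3$, then $\Theta(g_\pi|_W)=E(g_\pi|_W)=0$.
\end{lem}
\begin{pf}
Let $G=\pi Q$. Fix $n_0\ll0$ and let $h$ be the dimension vector of $G_{\ge n_0}$ over $\Delta$. Computing $\Tor$ from the resolution of the left module $S$ gives
$$
h=\sum_yb_y\,\udim P_y,\qquad\hbox{where}\quad b_y=\sum_i(-1)^i\dim_\Delta\Tor_i^A(G_{\ge n_0},S)_y.
$$
The $A$-module $G$ is flat and $G\otimes_AS=0$. Hence $b_y=0$ unless $n_0\le\deg y\le n_0+\ell$. For those $y$ we have $\tau P_y=P_y$, so (\ref{eq.Phi}) gives
$$
\Phi(h)=\sum_yb_yH_{P_y}(t)=\sum_{n\ge n_0}(\dim_\Delta G_n)\,t^n.
$$
The coefficients are periodic because $f$ is a unit in $Q$. Thus $\Phi(h)$ has at most a simple pole at $t=1$. Since $m>3$, its $r$, $d$, and $\ve$ are zero.
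\end{pf}

\begin{lem}\label{lem.cone}
Let $n$ be a positive multiple of $\deg f$. Define $v_n\in\RR^W$ by $v_n(j,i)=\dim_ke_jA_{n-i}$. Then $v_n$ is a non-negative linear combination of the vectors $g_\pi|_W-u$, where $\pi\in\{\pi_1,\ldots,\pi_p\}$ and $u\in U_\pi$.
\end{lem}
\begin{pf}
The left module $A(n)$ is isomorphic to $Af^{-n/\deg f}\subseteq Q=\bigoplus Q\pi_a$. It therefore has a finite filtration whose factors embed in the modules $Q\pi_a$. Let $L\subseteq Q\pi$ be such a factor and put $L_x=L\cap G_x'$. It suffices to prove the claim for the vector $(\dim_kL_x)_{x\in W}$.

For $\lambda\ge0$ and a $\Delta$-subspace $Y\subseteq G'_x$, define
$$
\phi_\lambda(Y):=\dim_k(L\cap Y)-\lambda\dim_\Delta Y.
$$
Among the subspaces maximizing $\phi_\lambda$, let $Y_x^\lambda$ be one of largest dimension.

Let $\alpha:G'_y\to G'_x$ be left multiplication by an element of $A$. We claim that $\alpha Y_y^\lambda\subseteq Y_x^\lambda$. Put
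$$
Y'=Y^\lambda_y\cap\alpha^{-1}(Y^\lambda_x)\qquad\hbox{and}\qquad Y''=Y^\lambda_x+\alpha Y^\lambda_y.
$$
Then $\alpha$ induces an isomorphism $Y^\lambda_y/Y'\to Y''/Y^\lambda_x$, and an injection from $(L\cap Y_y^\lambda)/(L\cap Y')$ to $(L\cap Y'')/(L\cap Y_x^\lambda)$. Hence
$$
\phi_\lambda(Y'')-\phi_\lambda(Y_x^\lambda)\;\ge\;\phi_\lambda(Y_y^\lambda)-\phi_\lambda(Y')\;\ge\;0.
$$
By the choice of $Y_x^\lambda$, this forces $Y''=Y_x^\lambda$, proving the claim.

The orthogonal complements of the $Y_x^\lambda$ thus form a subrepresentation. So $(\dim_\Delta Y^\lambda_x)_{x\in W}=g_\pi|_W-u$ for some $u\in U_\pi$.

The function $\lambda\mapsto\phi_\lambda(Y_x^\lambda)$ is continuous and piecewise linear, with derivative $-\dim_\Delta Y_x^\lambda$ almost everywhere. It equals $\dim_kL_x$ at $\lambda=0$ and vanishes for $\lambda\gg0$. Therefore
$$
\dim_kL_x=\int_0^\infty\dim_\Delta Y_x^\lambda\;d\lambda\qquad\hbox{for all }x\in W,
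$$
and the lemma follows.
\end{pf}

\subsection{}
We can now compare the growth of $\Theta$ and $E$.

\begin{thm}\label{thm.GK3}
If $A$ is prime Goldie and $\GKdim A<\infty$, then $\GKdim A=3$.
\end{thm}
\begin{pf}
Define ${\bf q}(n)\in\RR^W$ by ${\bf q}(n)(j,i)=q_j(n+i)$. For $n\gg0$ we have ${\bf q}(n)=\udim A(n)|_W$ and $\tau(A(n))=A(n)$. So (\ref{eq.Phi}) gives
\begin{equation}\label{eq.values}
\Theta({\bf q}(n))=(n-c)\,r(A),\qquad E({\bf q}(n))=\ve(A)+\hbox{$\frac12$}n^2r(A).
\end{equation}
Both sides of each equation are quasi-polynomials, so (\ref{eq.values}) holds for all $n\in\ZZ$.

Suppose $m>3$. By Lemmas \ref{lem.folner} and \ref{lem.g}, $E+C\,\Theta$ is $\le0$ on every vector $g_\pi|_W-u$. By Lemma \ref{lem.cone}, it is $\le0$ on $v_n$. But (\ref{eq.recip}) says that $v_n={\bf q}(-n-\ell)$ for $n\gg0$. Hence
$$
\ve(A)+\hbox{$\frac12$}(n+\ell)^2\,r(A)\;\le\;C\,(n+\ell+c)\,r(A)
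$$
for arbitrarily large $n$. This is impossible because $r(A)>0$. Therefore $m=3$, by Lemma \ref{lem.rank}(3).
\end{pf}

\section{The Cohen-Macaulay and noetherian properties}\label{sect.noeth}

\subsection{}
Since $m=3$, a perfect module has GK-dimension 3, 2, or 1 according as the first non-zero term of $(r,d,\ve)$ is $r$, $d$, or $\ve$. It is finite dimensional if all three vanish.

\begin{prop}\label{prop.CM}
Let $M\ne0$ be perfect, and let $L^i=\Ext^i_A(M,A)$.
\begin{enumerate}
\item $\GKdim L^i\le3-i$ for $0\le i\le3$.
\item If $r(M)=0$, then $\pdim L^1\le1$ and $d(L^1)=d(M)$.
\item $j(M)+\GKdim M=3$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) Since $Q$ is graded semisimple, $L^i$ is torsion for $i>0$. By Lemma \ref{lem.dual}(5), $L^3$ is finite dimensional.

Consider the spectral sequence $\Ext^p_{A^\circ}(L^q,A)\Rightarrow M$. The term with $(p,q)=(1,2)$ does not survive and receives no differential, so it embeds in $\Ext^3_{A^\circ}(L^3,A)$. Hence $\Ext^p_{A^\circ}(L^2,A)$ is finite dimensional for $p\ne2$. By (\ref{eq.signs}),
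$$
d(L^2)=-d\big(\Ext^2_{A^\circ}(L^2,A)\big).
$$
Both modules are torsion, so both degrees are $\ge0$. Thus $d(L^2)=0$.

(2) Here $L^0=0$, so $d(L^1)=d(M)$ by (1) and (\ref{eq.signs}). The complex
$$
\RHom_{A^\circ}(S,M^\vee)\;\cong\;\RHom_A\big(M,\RHom_{A^\circ}(S,A)\big)
$$
has no cohomology in degrees $<3$. Hence $\Hom_{A^\circ}(S,L^1)=\Ext^1_{A^\circ}(S,L^1)=0$, and $\pdim L^1\le1$.

(3) We have $L^0=0$ if and only if $r(M)=0$. By (1) and (\ref{eq.signs}), $\GKdim M\le3-j(M)$. Finite dimensional modules have $j=3$. It remains to show that $L^1=0$ when $r(M)=d(M)=0$.

In that case $r(L^1)=d(L^1)=0$ and $(L^1)^\vee=L[-1]$ for some module $L$, by (2). By (\ref{eq.signs}), $r(L)=d(L)=0$ and $\ve(L)=-\ve(L^1)$. Positivity forces $\ve(L^1)=0$. So $L^1$ is finite dimensional of projective dimension $\le1$, and is therefore zero.
\end{pf}

\subsection{}\label{ssect.ACC}

\begin{prop}\label{prop.noeth}
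If $A$ is prime Goldie and $\GKdim A<\infty$, then $A$ is noetherian.
\end{prop}
\begin{pf}
It suffices to show that every chain $I_1\subseteq I_2\subseteq\cdots$ of finitely generated graded right ideals stabilizes. We discard initial terms freely.

The ranks $r(I_n)$ are non-decreasing, discrete, and bounded, so we may assume they are constant. The same then applies to the degrees, by Lemma \ref{lem.rank}(2).

Now $N=I_n/I_1$ has GK-dimension $\le1$, and the map $\Ext^2_A(A/I_1,A)\to\Ext^2_A(N,A)$ has finite dimensional cokernel. By Proposition \ref{prop.CM} and (\ref{eq.signs}),
$$
\ve(N)=\ve\big(\Ext^2_A(N,A)\big)\le\ve\big(\Ext^2_A(A/I_1,A)\big).
$$
So we may also assume $\ve(I_n)$ is constant. Then every $I_n/I_1$ lies in the finite dimensional module $\Gamma(A/I_1)$, and the chain stabilizes.
\end{pf}

\subsection{Proof of Theorems \ref{thm.main} and \ref{thm.CM}}
In Theorem \ref{thm.main}, (1) implies (2) by Proposition \ref{prop.prime} and \S\ref{ssect.hilb}. Next, (2) implies (3) by Proposition \ref{prop.prime} and Theorem \ref{thm.GK3}. Finally, (3) implies (1) by Proposition \ref{prop.noeth}.

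Theorem \ref{thm.CM} now follows from Proposition \ref{prop.CM}. The Auslander condition holds because a non-zero submodule of $\Ext^i_A(M,A)$ has GK-dimension $\le3-i$, and hence $j\ge i$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor.pwd}}
A finitely generated prime PI algebra is Goldie and has finite GK-dimension \cite[Ch.~10]{KL}. So suppose $A$ is a piecewise domain of finite GK-dimension. We must show that it is prime Goldie.

Write $i\to j$ if $e_iAe_j\ne0$. This relation is transitive, so it holds whenever a shift of $e_jA$ occurs in the minimal resolution of $e_iS$. Let $e_{i'}=\nu^{-1}(e_i)$. By Lemma \ref{lem.dual}(1), $\Ext^a_A(e_iS,e_jS)\ne0$ implies $j\to i'$. Taking $a=0$ gives $i\to i'$ for all $i$, and hence $i'\to i$. Taking $a=1$ shows that $j\to i$ whenever there is an arrow from $i$ to $j$. The quiver is connected, so every $e_iAe_j$ is non-zero. Thus $A$ is prime.

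The domain $e_iAe_i$ has finite GK-dimension, so it is Ore. Every non-zero submodule of $e_iA$ meets it, so $e_iA$ is uniform. A non-zero element of $e_iAe_j$ has right annihilator $(1-e_j)A$, so $A$ is right non-singular. The same holds on the left. Hence $A$ is Goldie. \hfill$\square$

\section{Fat points}\label{sect.points}

In this section $A$ is noetherian and $k$ is algebraically closed. We say a finitely generated module $M$ is {\sf $b$-bounded} if $\Gamma M$ and $\Tor_*^A(M,S)$ vanish in degrees $>b$.

\subsection{A uniform bound}

\begin{lem}\label{lem.unif}
Given finitely generated projectives $F_1$ and $F_0$, there is an integer $b$ such that the cokernel of every degree-zero map $F_1\to F_0$ is $b$-bounded.
\end{lem}
\begin{pf}
Let $K$ and $M$ be the kernel and cokernel. All bounds below depend only on $F_1$ and $F_0$.

By Lemma \ref{lem.rank}(2), $d(K)$ is bounded below, and so is the degree of every quotient of $K$. The degree of a non-zero submodule of $A(n)$ tends uniformly to $-\infty$ as $n\to-\infty$. Hence $\Hom_A(K,A)$ is uniformly bounded below. By (\ref{eq.les}) with $i=0,1$, the generators and relations of $\Gamma M$ have bounded degrees. So $\Gamma M$ is the cokernel of a map $F_1'\to F_0'$ for one of finitely many pairs $(F_1',F_0')$.

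The maps $F_1'\to F_0'$ whose cokernels vanish in degrees $\ge n$ form an increasing sequence of Zariski-open sets, and such a sequence stabilizes. Thus $\Gamma M$ is uniformly bounded above. Now use (\ref{eq.les}) with $i=2,3$.
\end{pf}

\subsection{}
A finitely generated module of GK-dimension 1 has a fat point module as a quotient. To prove Theorem \ref{thm.points} it therefore suffices to derive a contradiction from the following hypothesis, which we assume from now on:
\begin{equation}\label{eq.nopoints}
\hbox{every finitely generated module with $r=d=0$ is finite dimensional.}
\end{equation}

\begin{lem}\label{lem.gotz}
Let $M$ be a quotient of a finitely generated projective $P$. There is an integer $b$ with the following property. Let $N\ge b$, and let $I\subseteq P$ be generated in degrees $\le N$, with $\udim(P/I)=\udim M$ in degrees $\le N$. Then $P/I$ is $b$-bounded and $\udim(P/I)=\udim M$.
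\end{lem}
\begin{pf}
It suffices to bound the degrees of the generators of $I$ independently of $N$. Lemma \ref{lem.unif} then supplies $b$, and the dimension vector of a $b$-bounded module is determined by its values in degrees $\le b$.

Suppose instead that there is a sequence of such submodules $I^a$ having minimal generators whose degrees tend to infinity. Let $I^{a,n}$ be generated by $I^a_{\le n}$. By Lemma \ref{lem.unif}, for fixed $n$ the modules $P/I^{a,n}$ are $b_n$-bounded for some $b_n$, so they have only finitely many dimension vectors. After passing to a diagonal subsequence, $\udim(P/I^{a,n})$ equals a fixed vector $h_n$ for $a\gg0$. It agrees with $\udim M$ in degrees $\le n$.

As in Proposition \ref{prop.noeth}, the rank and degree of $h_n$ are constant for $n\ge n_1$, say. By (\ref{eq.nopoints}), $I^{a,n}/I^{a,n_1}\subseteq\Gamma(P/I^{a,n_1})$ for $a\gg0$. Hence $h_n=h_{n_1}$ in degrees $>b_{n_1}$. Letting $n\to\infty$ gives $h_{n_1}=\udim M$ in those degrees. So, for $a\gg0$, $I^a$ has no minimal generator of degree $>\max\{n_1,b_{n_1}\}$. This is a contradiction.
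\end{pf}

\subsection{Curves of minimal degree}
Choose a finitely generated module $F$ of rank zero whose degree $d_0$ is positive and as small as possible. By applying Proposition \ref{prop.CM}(2) twice, we may assume $\pdim F=1$.

Consider a degree-zero map between two modules with $(r,d)=(0,d_0)$. If its image is infinite dimensional, then its kernel and cokernel are finite dimensional, by (\ref{eq.nopoints}). The two modules then have the same $\ve$.

\begin{lem}\label{lem.ext}
Let $M$ be $b$-bounded, with $r(M)=0$ and $d(M)=d_0$. Let $a>b$.
\begin{enumerate}
\item The groups $\Ext^i_A(F_{\ge a},M)_0$ do not depend on $a$, and vanish for $i>2$.
\item $\Hom_A(F_{\ge a},M)_0=0$ unless $\ve(M)=\ve(F)$.
\item $\Ext^2_A(F_{\ge a},M)_0=0$ unless $\ve(M)+\ell d_0=\ve(F)$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) We have $\pdim F_{\ge a}\le2$. By Lemma \ref{lem.dual}(1), $\Ext^*_A(S_x,M)_0=0$ when $\deg x>b$.

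(2) A non-zero map has infinite dimensional image because $(\Gamma M)_{\ge a}=0$.

(3) Let $X=F/F_{\ge a}$. Since $\pdim F=1$, the group is $\Ext^3_A(X,M)_0$. By Lemma \ref{lem.dual}(1), this is dual to $\Hom_A(M\otimes_A\Omega,X)_0$. That space equals $\Hom_A(M\otimes_A\Omega,F)_0$ because $M\otimes_A\Omega$ is presented in degrees $<a$. Finally, $\Gamma F=0$ and $\ve(M\otimes_A\Omega)=\ve(M)+\ell d_0$.
\end{pf}

For $n\in\ZZ$, define
$$
\chi(n):=\sum_i(-1)^i\dim_k\Ext^i_A(F_{\ge a},F(n))_0\qquad(a\gg0).
$$
Since $\GKdim F=2$, this is a quasi-polynomial of degree $\le1$ on $\ZZ$. By Lemma \ref{lem.ext}, $\chi(n)\le0$ for $n\notin\{0,-\ell\}$. Hence $\chi$ is periodic.

Fix $a_0\gg0$ and let $M=F_{\ge a_0}$. Then $\Ext^i_A(M,M)_0=\Ext^i_A(M,F)_0$, and this vanishes for $i=2$. Non-zero endomorphisms of $M$ of degree zero are injective, so $\Hom_A(M,M)_0=k$. Thus
$$
\chi(0)=1-\delta,\qquad\hbox{where}\quad\delta:=\dim_k\Ext^1_A(M,M)_0.
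$$

\subsection{A complete family}
Write $M=P/I_0$, where $P$ is a projective cover. Let
$$
h:=\dim_k\Hom_A(P,M)_0=\dim_k\Hom_A(P,F)_0.
$$
Then $\dim_k\Hom_A(I_0,M)_0=h-1+\delta$ and $\Ext^1_A(I_0,M)_0=0$.

Take $b\ge a_0$ as in Lemma \ref{lem.gotz}, and take $N\gg b$. The submodules of $P/P_{>N}$ having the same dimension vector as the image of $I_0$ form a closed subscheme of a product of Grassmannians. Its tangent space at $I_0$ is $\Hom_A(I_0,M)_0$, and obstructions lie in $\Ext^1_A(I_0,M)_0$. (This is the usual deformation theory of quotients; cf.\ \cite[\S2.2]{HL}.) The scheme is therefore smooth of dimension $h-1+\delta$ at $I_0$.

Project its irreducible component through $I_0$ to the Grassmannians in degrees $>b$, and let $Y$ be the reduced image. Since $\Gamma M=0$, the fibre through $I_0$ is a single point. So $Y$ is an irreducible projective variety and
$$
\dim Y=h-1+\delta.
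$$
By Lemma \ref{lem.gotz}, $Y$ carries vector bundles $\cC_x$, for $\deg x>b$, that form a family $\cC$ of $A$-modules. Each fibre is $(P/I)_{>b}$, where $P/I$ is $b$-bounded and $\udim(P/I)=\udim M$.

Tensoring $\cC$ with the resolution of $S$ gives a complex of vector bundles that is exact in high degrees. Thus the classes $[\cC_{(j,n)}]\in K^0(Y)\otimes\QQ$ eventually satisfy the same linear recurrence as the numbers $\dim_kA_ne_j$. By \S\ref{ssect.hilb}, they are quasi-polynomial in $n$ for $n\gg0$.

\subsection{Proof of Theorem \ref{thm.points}}
Fix $a\gg b$ and let $F_\bullet$ be the minimal resolution of $F_{\ge a}$. For $n\ge0$,
$$
\cV_n:=\Hom_A(F_\bullet,\cC(n))_0
$$
is a three-term complex of vector bundles on $Y$. Its cohomology on a fibre is $\Ext^*_A(F_{\ge a},(P/I)(n))_0$. By Lemma \ref{lem.ext}, this vanishes in degree 2 for all $n\ge0$, and in degree 0 for all $n>0$.

Choose $\kappa>0$ such that $\chi$ is constant on $\kappa\ZZ$ and $[\cV_{\kappa n}]$ is a polynomial in $n\ge0$. Let $\mathcal H$ be an ample line bundle on $Y$. Then
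$$
\gamma(n):=\int_Yc_\delta\big(-[\cV_{\kappa n}]\big)\,c_1(\mathcal H)^{h-1}
$$
is a polynomial in $n\ge0$.

If $n>0$, then $-[\cV_{\kappa n}]$ is the class of the vector bundle $H^1(\cV_{\kappa n})$. Its rank is $-\chi(\kappa n)=\delta-1$, so $\gamma(n)=0$. Since $\gamma$ is a polynomial, $\gamma(0)=0$.

On the other hand, $\cV_0$ is quasi-isomorphic to a map of vector bundles $\sigma:\cV^0\to\cV^1$ with $\operatorname{rank}\cV^1-\operatorname{rank}\cV^0=\delta-1$. Let $Y_0$ be the locus where $\sigma$ is not injective. It contains the point $I_0$.

At a point of $Y_0$ there is a non-zero map $F_{\ge a}\to(P/I)_{\ge a}$. This map is injective, and hence bijective. Since $\pdim F=1$, we have $\Ext^1_A(P/P_{\ge a},F)=0$, so the resulting map $P_{\ge a}\to F$ extends to $P$. The kernel of the extension agrees with $I$ in degrees $>b$, because $\Gamma F=0$ and $P/I$ is $b$-bounded. Thus $Y_0$ lies in the image of a rational map from the projective space of $\Hom_A(P,F)_0$. Hence $\dim Y_0\le h-1$.

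So $Y_0$ is non-empty and has the expected codimension $\delta$. By the Thom-Porteous formula \cite[Thm.~14.4]{F}, $c_\delta(\cV^1-\cV^0)\cap[Y]$ is then represented by a positive cycle with support $Y_0$. Therefore $\gamma(0)>0$. This contradiction shows that (\ref{eq.nopoints}) is false. \hfill$\square$

\end{document}
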